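\documentclass[12pt]{article}
\usepackage{amssymb,amscd,amsmath,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gg}{\Gamma_g}
\newcommand{\Sg}{\Sigma_g}
\newcommand{\Tg}{\mathcal T_g}
\newcommand{\Kg}{\mathcal K_g}
\newcommand{\LV}{\mathcal L^V}
\newcommand{\LLV}{\overline{\mathcal L^V}}
\newcommand{\JJ}{\mathcal J}
\newcommand{\spc}{\mathrm{Spin}^c}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\w}{\wedge}
\newcommand{\sub}{\subseteq}

\begin{document}
\title{\bf Dehn twists with prescribed homology classes\\ and $\spc$ bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
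\maketitle

\begin{abstract}
For a subgroup $V$ of the first homology $H$ of a surface of genus $g$, let $\LV$ be the group generated by the Dehn twists on curves with homology class in $V$. Johnson determined this group when $V=0$, and Levine did so when $V$ is Lagrangian. We determine it for every $V$. If $G=H/V$ is generated by $2g-3$ elements, then the group of mapping classes acting trivially on $G$, divided by $\LV$, is the bordism group $\Omega_3^{\spc}(BG)$. The only exception occurs when the intersection form on $V$ has rank two, and then the fundamental group of a modular curve also appears. The bound $2g-3$ is sharp. We also compute the abelianizations of partial Torelli groups, and prove a stable version of the theorem for non-abelian $G$.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\Sg$ be a compact oriented surface of genus $g\ge2$ with one boundary component, $\Gg$ its mapping class group, $\Tg$ the Torelli group and $H=H_1(\Sg)$. Given a subgroup $V\sub H$, we write $\LV$ for the group generated by the Dehn twists $T_c$ on simple closed curves with $[c]\in V$. It is a normal subgroup of the group $\LLV$ of mapping classes which preserve the projection $H\to G=H/V$. For $V=0$ these groups are the Johnson subgroup $\Kg$ and $\Tg$, and Johnson \cite{J3} proved that $\Tg/\Kg\cong\Lambda^3H$. For a Lagrangian $V=L$ they arose in the work of Garoufalidis and Levine \cite{GL} on finite-type invariants, and the main theorem of Levine \cite{L} says that the quotient is $\Lambda^3(H/L)\oplus H/L$.

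Later work has concerned the larger group $\LLV$. Broaddus, Farb and Putman \cite{BFP} constructed relative Johnson homomorphisms on it for arbitrary $V$. Putman \cite{P2}, who calls it a partial Torelli group, proved homological stability. Its abelianization was computed by Sakasai \cite{Sk} for Lagrangian $V$, by Sato \cite{Sa} for $G=\Z/2$ and by Zhong \cite{Z} for $G=\Z/p$, $p$ an odd prime. We know of no determination of $\LV$ for general $V$.

Our purpose is to give one. We do not assume that $V$ is isotropic, or a summand, or that the genus is large. Levine's group $\Lambda^3(H/L)\oplus H/L$ turns out to be the torsion-free case of a $\spc$ bordism group, and his homomorphism is the bordism class of the mapping torus. We then ask how far the description survives when $V$ is replaced by an arbitrary set of homology classes, or $G$ by an arbitrary group.

Mapping tori were used to define the Johnson homomorphism in \cite{J2}, and their oriented and spin bordism classes were studied on the Johnson filtration by Heap \cite{H}. That a bordism group should appear in large genus is also suggested by the theorem of Cohen and Madsen \cite{CM} on surfaces in a background space.

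\section{Statement of Results}
\subsection{The group $\LV$}\label{sec.L}

The Johnson homomorphism $J:\Tg\to\Lambda^3H$ is equivariant and onto, with kernel $\Kg$ (\cite{J1,J3}; see also \cite{P1}). A non-separating curve has a primitive homology class, every primitive class occurs, and two such curves with the same class differ by an element of $\Tg$ (see \cite{FM}). Let $C:\Lambda^3H\to H$ be the contraction
$$C(h_1\w h_2\w h_3)=(h_1\cdot h_2)h_3+(h_2\cdot h_3)h_1+(h_3\cdot h_1)h_2,$$
and let $\rho:\Lambda^3H\to\Lambda^3G\oplus G$ be the map whose components are the projection and the reduction of $C$.

Put $\Omega(G)=\Omega_3^{\spc}(BG)$. We will see that there is an exact sequence
\begin{equation}\label{eq.om}
0\to G\to\Omega(G)\to H_3(G)\to0
\end{equation}
and a natural injection $\alpha:\Lambda^3G\oplus G\to\Omega(G)$, which is onto if $G$ is free. The sequence splits if $G$ has no $2$-torsion, but $\Omega(\Z/2)\cong\Z/4$ \cite{BG}.

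Cap off $\Sg$ to obtain a closed surface $\Sigma_{g,0}$. For $f\in\LLV$, the mapping torus $Y_f$ of $f$ on $\Sigma_{g,0}$ has a $\spc$ structure given by the planes tangent to the fibers. It also has a map to $BG$, which induces $H\to G$ on the fiber and is trivial on the circle swept out by the center of the cap. Let $\JJ(f)\in\Omega(G)$ be its bordism class.

\begin{theorem}\label{th.L}
Suppose that $G=H/V$ is generated by $2g-3$ elements, or is free of rank $2g-2$. Then $\JJ:\LLV\to\Omega(G)$ is a homomorphism with the following properties.
\begin{enumerate}
\item[(a)] $\JJ|\Tg=\alpha\rho J$.
\item[(b)] $\JJ$ is onto.
\item[(c)] $\ker\JJ=\LV$, unless the intersection form on $V$ has rank $2$.
\item[(d)] If the form on $V$ has rank $2$ and its values generate $d\Z$, $d>0$, then $\LV\sub\ker\JJ$ and $\ker\JJ/\LV\cong\pi_1X(d)$, where $X(d)$ is the compact modular curve of level $d$. In this case $\ker\JJ=\LV$ if and only if $d\le5$.
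\end{enumerate}
\end{theorem}

For a Lagrangian $V$ this is \cite[Theorem 1]{L}. The number $2g-3$ cannot be replaced by $2g-2$, for any $g\ge3$ (Remark~\ref{rem.sharp}).

Let $\LV_0$ and $\LLV_0$ be the corresponding groups for $\Sigma_{g,0}$. Let $\bar\omega\in\Lambda^2G$ be the image of $\omega=\sum x_i\w y_i$, where $\{x_i,y_i\}$ is a symplectic basis of $H$, and put
$$\Omega_0=\Omega(G)/\{\alpha(\bar\omega\w h,(g-1)h):h\in G\}.$$

\begin{corollary}\label{cor.cl}
Under the hypothesis of Theorem~\ref{th.L}, $\JJ$ induces an epimorphism $\JJ_0:\LLV_0\to\Omega_0$, and $\ker\JJ_0/\LV_0\cong\ker\JJ/\LV$.
\end{corollary}

For a Lagrangian $L$ we get $\Omega_0=\Lambda^3(H/L)\oplus(H/L)\otimes\Z/(g-1)$. The second summand is missing from Corollary 1 of the arXiv version of \cite{L}. The proof there takes the contraction of the point-pushing map along $h$ to be $h$, whereas it is $(g-1)h$.

\begin{corollary}\label{cor.ab}
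If $G$ is generated by $k$ elements and $g\ge k+3$, then $H_1(\LLV)\cong\Omega(G)$ and $H_1(\LLV_0)\cong\Omega_0$.
\end{corollary}

For $G$ of prime order this recovers the computations of these groups in \cite{Sa,Z}. The stable range for $H_1$ in \cite[Theorem A]{P2} is $g\ge3k+4$.

\subsection{Arbitrary subgroups and arbitrary sets}

We now drop all hypotheses on $V$. Let $P$ be the set of elements of $V$ which are primitive in $H$. If $P$ is empty, then $\LV=\Kg$. We identify $H\otimes H$ with $\operatorname{End}H$ by $(a\otimes b)h=(b\cdot h)a$ and write $v^2=v\otimes v$. With a suitable sign convention, $T_c$ acts on $H$ by the transvection $t_v=1+v^2$, where $v=[c]$. The image $E$ of $\LV$ in $Sp(H)$ is generated by the $t_v$ with $v\in P$. It is a normal subgroup of
$$U=\{s\in Sp(H):s-1\in V\otimes V\}.$$
Put $I_v=(t_v-1)\Lambda^3H$ and $I_V=\sum_{v\in P}I_v$. Let $R$ be the radical of the form on $V$.

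Call $V$ \emph{thin} if its image in $H/2H$ is a line or a non-degenerate plane. For thin $V$ we define in Section~\ref{sec.eps} an epimorphism $\epsilon:U\to(V\cap2H)/2V$, and we put $U_0=\ker\epsilon$. For other $V$ we put $U_0=U$.

\begin{theorem}\label{th.all}
Let $V$ be any subgroup of $H$ containing a primitive class.
\begin{enumerate}
\item[(a)] $\LV\cap\Tg=J^{-1}(I_V)$. Equivalently, $\LV\cap\Tg=\Kg\cdot[\LV,\Tg]$.
\item[(b)] $E=U_0$, unless $V/R$ has rank $2$. In that case $E$ consists of the elements of $U_0$ whose image in $SL(V/R)\cong SL_2(\Z)$ lies in the group $\Delta$ generated by the images of the $t_v$, $v\in P$.
\end{enumerate}
\end{theorem}

Thus $f\in\LV$ if and only if $f_*\in E$ and $J(fh^{-1})\in I_V$, where $h\in\LV$ is any element with $h_*=f_*$. When the form on $V$ is a multiple of a unimodular form, (b) is close to a theorem of Mennicke \cite{Me}. The mod $2$ obstruction is of a kind familiar from vanishing lattices \cite{Ja}.

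One might expect (a) to hold for any set $S$ of primitive classes. Let $\mathcal L^S$ be generated by $\Kg$ and the twists on curves with class in $S$, and put $I_S=\sum_{v\in S}I_v$.

\begin{theorem}\label{th.set}
For every $S$, the group $J(\mathcal L^S\cap\Tg)$ contains $I_S$, and the quotient is annihilated by $2$. For each $g\ge5$ there is a set of twelve classes, contained in a Lagrangian, for which the quotient is not zero.
\end{theorem}

\subsection{Non-abelian groups}

Let $G$ be any group and $\phi:\pi_1(\Sigma_{g,0})\to G$ a homomorphism. The definition of $\JJ(f)\in\Omega(G)$ makes sense for every $f\in\Gg$ with $\phi f_*=\phi$.

\begin{theorem}\label{th.st}
$\JJ(f)=0$ if and only if one can attach $1$-handles to $\Sg$, and extend $\phi$ over them, so that $f$ (extended by the identity) becomes a product of Dehn twists on curves in the kernel of the extension.
\end{theorem}

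Our proof gives no bound for the number of handles, and we do not answer the following.

\begin{question}
If $G$ is finite and $\phi$ is onto, for which $g$ are no handles needed?
\end{question}

\section{Proof of Theorem~\ref{th.L}}

We use Theorem~\ref{th.all}(b), whose proof in Section~\ref{sec.sp} depends only on Section~\ref{sec.prim}.

\subsection{Primitive classes}\label{sec.prim}

Choose a basis $\{e_i\}$ of $H$ such that $m_1e_1,\dots,m_ne_n$ is a basis of $V$, where $m_i>0$ and $m_1|\cdots|m_n$. Then $P\ne\emptyset$ means $m_1=1$. The hypothesis of Theorem~\ref{th.L} means that $n\ge3$ and $m_3=1$, or $n=2$ and $m_2=1$. For a prime $p$, let $N_p$ be the kernel and $r_p$ the rank of $V/pV\to H/pH$. Note that $N_p$ lies in the radical of $V/pV$.

\begin{lemma}\label{lem.prim}
Suppose $P\neq\emptyset$ and $n\ge2$.
\begin{enumerate}
\item[(a)] If $v\in V$ and $v\notin pH$ for all primes $p|q$, then $v$ is congruent mod $qV$ to an element of $P$.
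\item[(b)] If $p$ is odd or $r_p\ge2$, the $v^2$ with $v\in P$ span the symmetric tensors of $V/pV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=\sum a_ie_i$. After adding a multiple of $qm_2e_2$, we may assume that $D=\gcd(a_2,\dots,a_n)\ne0$. No prime divides all of $a_1,q,D$, so some $a_1+kq$ is prime to $D$. This proves (a).

The symmetric tensors are spanned by squares, and (a) supplies the squares of all vectors outside $N_p$. For $w\in N_p$ use one of the identities
\begin{gather}
(a+w)^2+(a-w)^2=2a^2+2w^2,\label{eq.par}\\
(a+b+w)^2+a^2+b^2+w^2=(a+b)^2+(a+w)^2+(b+w)^2,\label{eq.lan}
\end{gather}
taking $a\notin N_p$ in the first, and $a,b$ independent mod $N_p$ in the second.
\end{proof}

\subsection{Properties of $\JJ$ and proof of (a)}\label{sec.J}

In this subsection and the next, $V$ is arbitrary.

The $\spc$ bordism groups of a point in degrees $0$ to $3$ are $\Z,0,\Z,0$, with $\mathbb{CP}^1$ generating in degree $2$. The Atiyah--Hirzebruch spectral sequence therefore gives \eqref{eq.om}, except for the injectivity of $G\to\Omega(G)$. This holds for cyclic $G$ because $H_4(G)=0$, and it follows in general by projecting to cyclic summands. The map sends $h$ to $S^1\times\mathbb{CP}^1$, with the circle representing $h$. The Poincar\'e dual of $c_1$ defines a homomorphism $\Omega(G)\to2G$ which takes this element to $\pm2h$. If $G$ has no $2$-torsion, half of this homomorphism splits \eqref{eq.om}.

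On the summand $G$ we let $\alpha$ be the map just described. On $\Lambda^3G$ we let $\alpha(h_1\w h_2\w h_3)$ be the product of three circles representing the $h_i$. This is trilinear, and it is alternating because a $2$-torus with $c_1=0$ bounds over $B\Z$. By the K\"unneth formula $\Lambda^3G\to H_3(G)$ is injective, and its cokernel is the sum of the $H_3(\Z/m_i)$ and the $\operatorname{Tor}(\Z/m_i,\Z/m_j)$ with $i<j$. Hence $\alpha$ is injective and
\begin{equation}\label{eq.ord}
|\coker\alpha|=\prod_{i\le j\le n}m_i.
\end{equation}

The surface bundle over a pair of pants with monodromies $f$ and $h$ is a $\spc$ bordism over $BG$ from $Y_f\sqcup Y_h$ to $Y_{fh}$. So $\JJ$ is a homomorphism. The manifold $Y_{T_c}$ bounds the Lefschetz fibration over the disk with vanishing cycle $c$. Its complex structure induces our $\spc$ structure on the boundary, and the map to $BG$ extends over it if $c$ is trivial in $G$. Thus $\JJ(\LV)=0$. These two arguments apply equally to non-abelian $G$.

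By naturality it suffices to prove (a) for $G=H$. In this case the fundamental class and the dual of $c_1$ give an injection $\Omega(H)\to\Lambda^3H\oplus H$, which sends $\alpha(\xi,h)$ to $(\pm\xi,\pm2h)$. For $f\in\Tg$ the fundamental class of $Y_f$ maps to $\pm J(f)$ \cite{J2}. To compute $c_1$, take a vector field on $\Sigma_{g,0}$ vanishing only at the center of the cap, and interpolate between it and its image under $f$. The zero set in $Y_f$ consists of the central circle and a cycle dual to the difference class of the two fields on $\Sg$. This difference is the Chillingworth class of $f$, which is $\pm2CJ(f)$ by \cite{J1}. We fix the signs of the two components of $\alpha$ so that $\JJ(f)=\alpha\rho J(f)$. This proves (a).\qed

\subsection{The cokernel of $\alpha$}

\begin{lemma}\label{lem.link}
The composite $\LLV\to\Omega(G)\to\coker\alpha$ is onto, and its kernel is $\mathcal N=\{f:f_*\in U\}$.
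\end{lemma}

\begin{proof}
Write $f_*=1+B$, and let $B^t$ be the tensor obtained by exchanging the factors. The symplectic condition reads $f_*^{-1}=1-B^t$, that is,
\begin{equation}\label{eq.uni}
B-B^t=BB^t=B^tB.
\end{equation}
If $f\in\LLV$, then $B$ and $B^t$ both lie in $V\otimes H$. The product of an element of $V\otimes H$ and an element of $H\otimes V$ lies in $V\otimes V$. Hence $f\mapsto B\bmod V\otimes V$ is a homomorphism, and its values are symmetric. In terms of $B=\sum B_{ij}e_i\otimes e_j$, we obtain a homomorphism
$$f\mapsto(B_{ij}/m_j\bmod m_i)_{i\le j\le n}$$
with kernel $\mathcal N$. The elements $t_{e_i}^{m_i}$ and $t_{e_i+e_j}^{m_j}$ show that it is onto. By \eqref{eq.ord}, $\mathcal N$ has index $|\coker\alpha|$. It is therefore enough to show that $\JJ(f)\in\im\alpha$ implies $f\in\mathcal N$.

Let $\chi_i:G\to\Q/\Z$ be induced by $e_i^*/m_i$, and let $\beta$ be the Bockstein. The class $\chi_j\cup\beta\chi_i\in H^3(G;\Q/\Z)$ vanishes on $\im\alpha$, since $T^3$ and $S^1\times S^2$ have torsion-free cohomology. Give $Y_f$ the usual cell structure of a mapping torus. The coboundary of the rational cochain $e_i^*/m_i$ takes the value $\pm e_i^*(Bh)/m_i$ on the cell $h\times I$. So $\beta\chi_i$ is dual to the class $\pm\sum_k(B_{ik}/m_i)e_k$ in a fiber, and $\chi_j\cup\beta\chi_i$ takes the value $\pm B_{ij}/m_im_j$ on $Y_f$. If all these values are zero in $\Q/\Z$, then $B\in V\otimes V$.
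\end{proof}

\subsection{The group $\Lambda^3H/I_V$}\label{sec.co}

If $h\in\Tg$ and $v=[c]$, then
\begin{equation}\label{eq.com}
[T_c,h]=T_cT_{h(c)}^{-1},\qquad J([T_c,h])=(t_v-1)J(h).
\end{equation}
Hence $I_V\sub J(\LV\cap\Tg)\sub\ker\rho$, where the second inclusion comes from Section~\ref{sec.J}.

\begin{lemma}\label{lem.co}
Suppose $P\ne\emptyset$, and that $r_p\ge3$ or $r_p=n=2$. Then $\rho:\Lambda^3H/I_V\to\Lambda^3G\oplus G$ becomes an isomorphism after localizing at $p$.
\end{lemma}

\begin{proof}
Localize everything at $p$, and put $A=\Q/\Z_{(p)}$. We show that the dual of $\rho$, with values in $A$, is bijective. At first we assume only that $r_p\ge2$, so that $a=e_1$ and $b=e_2$ lie in $V$.

Let $v^\flat$ be the functional $h\mapsto v\cdot h$, and let $i_v$ denote insertion of $v$ into a form. For an alternating form $\varphi:\Lambda^3H\to A$ we have $\varphi\circ(t_v-1)=v^\flat\w i_v\varphi$, which depends linearly on $v^2$. By Lemma~\ref{lem.prim}(b) and Nakayama's lemma, $\varphi$ vanishes on $I_V$ if and only if
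\begin{equation}\label{eq.inv}
v^\flat\w i_v\varphi=0\quad\text{for all }v\in V.
\end{equation}
Assume this. The $e_i^\flat$ form a basis of $H^*$, so $i_a\varphi=a^\flat\w\psi_a$ and $i_b\varphi=b^\flat\w\psi_b$ for some $\psi_a,\psi_b:H\to A$. Polarizing \eqref{eq.inv} gives $a^\flat\w b^\flat\w(\psi_a-\psi_b)=0$. After changing $\psi_a$ by a multiple of $a^\flat$ and $\psi_b$ by a multiple of $b^\flat$, we may take $\psi_a=\psi_b=\psi$. Polarizing again, we find that $i_v\varphi-v^\flat\w\psi$ is annihilated by both $a^\flat$ and $b^\flat$. Thus there is a linear map $\lambda:V\to A$, with $\lambda(a)=\lambda(b)=0$, such that
\begin{equation}\label{eq.lam}
i_v\varphi=v^\flat\w\psi+\lambda(v)\,a^\flat\w b^\flat,\qquad \lambda(v)\,v^\flat\w a^\flat\w b^\flat=0\qquad(v\in V).
\end{equation}

If $n=2$, then $\lambda=0$. If $r_p\ge3$, then $e_3\in V$; the second equation gives $\lambda(e_3)=0$, and its polarization at $e_3$ gives $\lambda=0$. Now $i_vi_v\varphi=0$ says that $\psi(v)v^\flat=0$ for all $v\in V$. Hence $\psi(a)=0$, and polarizing at $a$ gives $\psi|V=0$. It follows that $i_v(\psi C)=v^\flat\w\psi$ for $v\in V$. So $\varphi-\psi C$ is annihilated by all these $i_v$, and factors through $\Lambda^3G$. This proves that the dual of $\rho$ is onto. It is injective because $\psi$ is determined by $a^\flat\w\psi$ and $b^\flat\w\psi$.
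\end{proof}

\subsection{Proof of (b), (c) and (d)}

Under the hypothesis of the theorem, Lemma~\ref{lem.co} applies at every prime. So $\JJ(\Tg)=\im\alpha$, and (b) follows from Lemma~\ref{lem.link}. Moreover $\ker\rho=I_V$, so $\ker\JJ\cap\Tg=\LV\cap\Tg$. Lemma~\ref{lem.link} also gives $\ker\JJ\cdot\Tg=\mathcal N$. Therefore
$$\ker\JJ/\LV\cong U/E.$$
Either $r_2\ge3$ or $V$ is a summand, so $U_0=U$. Thus (c) follows from Theorem~\ref{th.all}(b).

Suppose that $V/R$ has rank $2$. Its tensor square acts on it as $d\cdot\operatorname{End}(V/R)$, so the image of $U$ in $SL_2(\Z)$ is the principal congruence subgroup $\Gamma(d)$. By Theorem~\ref{th.all}(b), $U/E\cong\Gamma(d)/\Delta$.

Every primitive vector of $V/R$ lifts to $P$. Indeed, let $v$ be a lift. Since $r_p\ge2$, the coset $v+R$ is not contained in $pH$, for any $p$. The elements of $v+R$ are primitive in $V$, so they can be divisible in $H$ only by primes dividing $m_n$. The Chinese remainder theorem gives an element which is divisible by none of these.

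Hence $\Delta$ is generated by all the conjugates of $\left(\begin{smallmatrix}1&d\\0&1\end{smallmatrix}\right)$. For $d\ge3$ the group $\Gamma(d)$ acts freely on the upper half plane and these conjugates are the loops around the cusps, so $\Gamma(d)/\Delta=\pi_1X(d)$. For $d\le2$ the conjugates generate $\Gamma(d)$, and $X(d)$ is a sphere. Finally, $X(d)$ has genus $0$ exactly when $d\le5$.\qed

\subsection{Proof of Corollary~\ref{cor.cl}}

The kernel $\Pi$ of the map from $\Gg$ to the closed mapping class group lies in $\Tg$, and $J(\Pi)=\omega\w H$ \cite{J1}. Since $C(\omega\w h)=(g-1)h$, we have $\Omega_0=\Omega(G)/\JJ(\Pi)$. The preimages in $\Gg$ of $\ker\JJ_0$ and $\LV_0$ are $\ker\JJ\cdot\Pi$ and $\LV\cdot\Pi$. The corollary follows, because $\ker\JJ\cap\Pi\sub\ker\JJ\cap\Tg\sub\LV$.\qed

\subsection{Proof of Corollary~\ref{cor.ab}}

Lift $H\to G$ to a map $H\to\Z^k$. The kernel of the lift is the orthogonal complement of $k$ vectors, and these lie in a unimodular summand of genus $k$. We may therefore choose standard handles so that $x_i,y_i\in V$ for $i\le3$. By Theorem~\ref{th.L} and Corollary~\ref{cor.cl}, it suffices to show that each generator $T_c$ of $\LV$ is trivial in $H_1(\LLV)$. This is true for curves in the first three handles, since $\Gamma_3$ is perfect.

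For non-separating $c$, the class of $T_c$ depends only on $v=[c]$ and is invariant under $E$; call it $\tau(v)$. If $u,v\in P$ and $u\cdot v=1$, then $t_ut_vu=\pm v$, so $\tau(u)=\tau(v)$. Given $v\in P$, we can move its component in the first three handles to a multiple of $x_1$. Then $v,x_2,x_3$ is a basis of an isotropic summand, so there is a lantern relation with the seven classes in \eqref{eq.lan}, where $(a,b,w)=(x_2,x_3,v)$. The six classes other than $v$ have intersection number $1$ with $y_2$ or $y_3$, so $\tau$ vanishes on them. Hence $\tau(v)=0$.

By Johnson \cite{J4,J5}, the Birman--Craggs homomorphism identifies the image of $\Kg$ in $H_1(\Tg)$ with the Boolean polynomials of degree at most $2$ in the $x_i,y_i$. Separating twists in a subsurface of genus $2$ realize all such polynomials in its four variables. A monomial involves at most two handles, so we need only consider a separating curve $c$ in the subsurface formed by two standard handles. If both are among the first three, we are done. Otherwise two of the first three, say the $i$-th and $j$-th, lie outside it. Then $c$ is a boundary curve of a lantern whose other six curves have classes $x_i$, $x_j$ and $x_i+x_j$. So $T_c$ is again trivial.\qed

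\section{Proof of Theorem~\ref{th.all}(b)}\label{sec.sp}

The case $n=1$ is trivial, so we assume $n\ge2$.

\subsection{The groups $U(W)$}

Let $W$ be a free module of finite rank over $\Z$ or $\Z/q$, with an alternating form. Multiply tensors by the rule $(a\otimes b)(a'\otimes b')=(b\cdot a')\,a\otimes b'$. Let $U(W)$ be the group of symbols $1+B$, where $B\in W\otimes W$ satisfies \eqref{eq.uni}. This is functorial in $W$, and $U(V)=U$. Let $U[q]$ be the kernel of $U\to U(V/qV)$.

For $r$ in the radical of $W$, put $\theta(r,v)=1+r\otimes v+v\otimes r$. Then $t_r$ is central, and
\begin{equation}\label{eq.eich}
t_{v+r}=t_v\,t_r\,\theta(r,v),\qquad\theta(r,u)\,\theta(r,v)=\theta(r,u+v)\,t_r^{u\cdot v}.
\end{equation}

\begin{lemma}\label{lem.rad}
Let $W$ be defined over $\Z$ or $\Z/p$, with radical $W_0$. The map $U(W)\to U(W/W_0)$ is onto. Its kernel is generated by the $t_r$ and $\theta(r,v)$, where $r\in W_0$ and $v$ runs over any generating set of $W$. Over $\Z/p$, the group $U(W)$ is generated by the $t_v$.
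\end{lemma}

\begin{proof}
A complement of $W_0$ gives a section. If $1+B$ and $1+B'$ are in the kernel, then $B,B'\in W_0\otimes W+W\otimes W_0$, and so $BB'\in W_0\otimes W_0$. Thus the component of $B$ in $W_0\otimes(W/W_0)$ is a homomorphism on the kernel. It sends $\theta(r,v)$ to $r\otimes v$. If it vanishes, then \eqref{eq.uni} shows that $B$ is a symmetric element of $W_0\otimes W_0$, and $1+B$ is a product of powers of the $t_r$. Over $\Z/p$, the group $U(W/W_0)$ is a symplectic group, which is generated by transvections. The last assertion now follows from \eqref{eq.eich}.
\end{proof}

\subsection{The homomorphism $\epsilon$}\label{sec.eps}

Suppose $V$ is thin. The function $Q$ on $V/2V$ which is $0$ on $N_2$ and $1$ elsewhere is a quadratic refinement of the intersection form. Imbed $V/2V$ in a non-degenerate space over $\Z/2$ and extend $Q$. The formula $\epsilon(s)\cdot y=Q(s^{-1}y)+Q(y)$ defines a crossed homomorphism on $U(V/2V)$, with
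$$\epsilon(t_v)=(1+Q(v))\,v.$$
These values lie in $N_2$, on which $U(V/2V)$ acts trivially. By Lemma~\ref{lem.rad}, $\epsilon$ is a homomorphism to $N_2=(V\cap2H)/2V$. Its composite with reduction mod $2$ maps $U$ onto $N_2$, and $E\sub U_0$.

\subsection{Congruence quotients}

\begin{lemma}\label{lem.den}
$U_0\sub E\cdot U[q]$ for every $q\ge1$.
\end{lemma}

\begin{proof}
By induction it suffices to show that $U_0\cap U[q]\sub E\cdot U[pq]$ for each $q$ and each prime $p$.

Suppose first that $p\nmid q$. By Lemma~\ref{lem.prim}(a), the elements $t_v^q\in E\cap U[q]$, $v\in P$, generate in $U(V/pV)$ the subgroup $E_p$ generated by the transvections along all vectors outside $N_p$. We must show that $E_p$ contains the image of $U_0$. By Lemma~\ref{lem.rad}, $U(V/pV)$ is generated by $E_p$ and the central elements $t_w$, $w\in N_p$. For mutually orthogonal vectors, \eqref{eq.par} and \eqref{eq.lan} are relations among transvections. If $p$ is odd, \eqref{eq.par} gives $t_w\in E_p$. If $p=2$ and $V$ is not thin, there are orthogonal $a,b$ which are independent mod $N_2$, and \eqref{eq.lan} gives $t_w\in E_2$. If $p=2$ and $V$ is thin, apply \eqref{eq.lan} with $a\notin N_2$ and $b\in N_2$. It shows that $w\mapsto t_w$ is a homomorphism from $N_2$ onto $U(V/2V)/E_2$. So $E_2=\ker\epsilon$.

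Now suppose $p|q$. The map $1+qB\mapsto B\bmod p$ is a homomorphism from $U[q]$ to the symmetric tensors of $V/pV$. Its kernel is $U[pq]$, and it sends $t_v^q$ to $v^2$. Lemma~\ref{lem.prim}(b) finishes the proof unless $p=2$ and $r_2=1$. In that case the form on $V$ is even. Given $w\in V\cap2H$, choose $a\in P$, and $v_\pm\in P$ congruent to $a\pm w$ mod $4V$. Then $v_+\cdot v_-\equiv0\bmod4$, and multiplying out gives
$$t_{v_+}^{q/2}\,t_{v_-}^{q/2}\,t_a^{-q}\equiv1+qw^2\mod2q\,(V\otimes V).$$
So the remaining squares are also realized by elements of $E\cap U[q]$.
\end{proof}

If $V$ is isotropic, then $U$ is a finitely generated abelian group and $U[q]$ consists of its $q$-th powers. Lemma~\ref{lem.den} therefore proves that $E=U_0$ in this case.

\subsection{The radical}

Let $Z$ be the kernel of $U\to U(V/R)$.

\begin{lemma}\label{lem.Z}
$Z\cap U_0\sub E$.
\end{lemma}

\begin{proof}
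Congruences are taken in $U/E$. For $v\in P$ the group $V_v=\Z v+R$ is isotropic, and the case just proved applies to it. This gives the following facts.
\begin{enumerate}
\item[(i)] $t_u\equiv1$ for $u\in V_v\setminus2H$.
\item[(ii)] $w\mapsto t_w$ is a homomorphism from $V_v\cap2H$ onto the image of $U(V_v)$ in $U/E$, and this image has exponent dividing $2$.
\item[(iii)] If the image of $V_v$ in $H/2H$ has dimension at least $2$, then $U(V_v)\sub E$.
\end{enumerate}
By Lemma~\ref{lem.prim}(a), $P$ spans every $V/pV$, and so generates $V$. By Lemma~\ref{lem.rad}, $Z$ is generated by elements of the groups $U(V_v)$.

\emph{Case 1: $R\sub2H$.} By (i), (ii) and \eqref{eq.eich}, $\theta(r,v)\equiv t_r$ for $v\in P$. So every $z\in Z$ is congruent to some $t_r$. If $V$ is thin and $\epsilon(z)=0$, then $r\in R\cap2V=2R$, and $t_r\equiv1$.

Suppose $V$ is not thin. By \eqref{eq.eich}, each $\theta(r,u)$ is congruent to a power of $t_r$. Hence $\theta(r,2u)\equiv1$, and the class of $\theta(r,u)$ depends only on $u$ mod $2V$. By Lemma~\ref{lem.prim}(a), $\theta(r,u)\equiv t_r$ for all $u\in V\setminus2H$. Choose $a,b$ with $a\cdot b$ even and $a,b,a+b\notin2H$. Then \eqref{eq.eich} gives $t_r^2\equiv t_r$, so $Z\sub E$.

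\emph{Case 2: there is an $x\in R\setminus2H$.} If $V$ is not thin, then $r_2\ge2$. By Lemma~\ref{lem.prim}(a), the $v\in P$ with $v\not\equiv x\bmod2H$ still span every $V/pV$, and so generate $V$. Then (iii) gives $Z\sub E$.

Suppose $V$ is thin. Since $t_x\equiv1$, the map $u\mapsto\theta(x,u)$ is a homomorphism $V\to U/E$. By (ii) it vanishes on $2V$. For $w\in V_v\cap2H$, (i) and \eqref{eq.eich} give $t_w\equiv\theta(x,w)^{-1}$. So by (ii), every $z\in Z$ is congruent to $\theta(x,w)$ for some $w\in V\cap2H$. By \eqref{eq.eich}, $\epsilon(z)$ is the class of $w$. If it is zero, then $z\equiv1$.
\end{proof}

\subsection{Conclusion}

By Lemma~\ref{lem.Z}, an element of $U_0$ lies in $E$ if and only if its image in $U(V/R)$ lies in the image $\bar E$ of $E$. This proves the theorem when $V/R$ has rank $0$ or $2$.

If $V/R$ has rank $2k\ge4$, then $U(V/R)$ is an arithmetic subgroup of $Sp_{2k}(\Q)$, and $\bar E$ is an infinite normal subgroup. By the normal subgroup theorem of Margulis \cite{Ma}, $\bar E$ has finite index. By the congruence subgroup theorem \cite{Me,BMS}, it contains the image of some $U[q]$. Lemma~\ref{lem.den} now shows that it contains the image of $U_0$.\qed

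\section{Proof of Theorems~\ref{th.all}(a) and \ref{th.set}}

\subsection{A crossed homomorphism}\label{sec.kap}

Choose a chain of curves $c_1,\dots,c_{2g}$, and put $\sigma=(T_{c_1}\cdots T_{c_{2g}})^{2g+1}$. This element acts on $H$ by $-1$ and commutes with each $T_{c_i}$. Define
$$\kappa:\Gg\to\Lambda^3H,\qquad\kappa(f)=J(f\sigma f^{-1}\sigma^{-1}).$$
Then $\kappa(fh)=\kappa(f)+f_*\kappa(h)$ and $\kappa|\Tg=2J$, so $\kappa$ is a form of Morita's extension of the Johnson homomorphism \cite{Mo}. If $c$ is non-separating with class $v$, then $\sigma(c)=h(c)$, as unoriented curves, for some $h\in\Tg$. By \eqref{eq.com},
\begin{equation}\label{eq.kap}
\kappa(T_c)\in I_v.
\end{equation}
Since $I_S$ is invariant under $t_v$ for $v\in S$, it follows that $\kappa(\mathcal L^S)\sub I_S$. Together with \eqref{eq.com}, this proves the first assertion of Theorem~\ref{th.set}.

We need two more observations. First, $I_v=v\w\Lambda^2(v^\perp)$ is a summand of $\Lambda^3H$, and $t_v$ fixes it pointwise. Second, $\kappa$ mod $2$ vanishes on $\Tg$ and on each $T_c^2$. These elements generate the level $2$ subgroup of $\Gg$ \cite{Me}. Hence $\kappa(f)$ mod $2$ depends only on the action of $f$ on $H/2H$.

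\subsection{Proof of Theorem~\ref{th.all}(a)}

We must show that $J(\LV\cap\Tg)\sub I_V$, and by Section~\ref{sec.kap} it is enough to do so after localizing at $2$. If $r_2\ge3$, this follows from Lemma~\ref{lem.co}, since $J(\LV\cap\Tg)\sub\ker\rho$.

If $V$ is thin, choose the chain so that the image of $V$ in $H/2H$ is spanned by $c_1$, or by $c_1$ and $c_2$. Each $v\in P$ is then congruent mod $2H$ to the class of $c_1$, $c_2$ or $T_{c_1}(c_2)$, and the twists on these curves commute with $\sigma$. So $\kappa(T_c)\in I_v\cap2\Lambda^3H=2I_v$ whenever $[c]=v$. Hence $\kappa(\LV)\sub2I_V$, as required.

There remains the case in which the image of $V$ is an isotropic plane. The form on $V$ is then even. We keep the notation of the proof of Lemma~\ref{lem.co}, with $p=2$, and write $\partial_v$ for contraction with $v^\flat$. Thus $t_v-1=v\w\partial_v$ on $\Lambda^3H$.

Choose the chain so that $[c_1]\equiv a$ and $[c_3]\equiv b$ mod $2$. Let $c_0$ be a band sum of $c_1$ and $c_3$, disjoint from both. By \eqref{eq.kap}, $\kappa(T_{c_0})=(t_{[c_0]}-1)\eta$ for some $\eta\in\Lambda^3H$. Since $T_{c_0}$ commutes with $T_{c_1}$ and $T_{c_3}$, on which $\kappa$ vanishes, the reduction of $\kappa(T_{c_0})$ mod $2$ is fixed by $E$. Its invariance under $t_a$ says that $a\w b\w\partial_a\partial_b\eta\equiv0$ mod $2$. That is,
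\begin{equation}\label{eq.z}
\partial_a\partial_b\eta\in\langle a,b\rangle+2H.
\end{equation}

For $v\in V\setminus2H$ define $\Phi(v)\in I_V/2I_V$ by
$$\Phi(v)=\begin{cases}(t_v-1)\eta&\text{if }v\equiv a+b\bmod2H,\\0&\text{otherwise.}\end{cases}$$
By Lemma~\ref{lem.prim}(b), $v\mapsto(t_v-1)\eta$ is a quadratic map from $V$ to the localization of $I_V$. So $\Phi(v)$ is well defined and depends only on $v$ mod $2V$. Let $[c]=v\in P$ and $s\in E$. Then $s\kappa(T_c)$ lies in the summand $I_{sv}$, it is congruent to $\kappa(T_c)$ mod $2$, and $sv\equiv v$ mod $2V$. Therefore $s\kappa(T_c)$ represents $\Phi(sv)=\Phi(v)$. It follows that if $f\in\LV$ is a product of twists with non-zero classes $v_1,\dots,v_l$ and of separating twists, then
\begin{equation}\label{eq.sum}
\kappa(f)\equiv\sum_i\Phi(v_i)\mod2I_V.
\end{equation}

We claim that $\Phi$ is affine on the coset $a+b+N_2$. Let $w=2u$ and $w'=2u'$ lie in the span of the $m_ie_i$ with $i\ge3$; such elements represent all of $N_2$. The polar form of $(t_v-1)\eta$ at $w,w'$ is $2\zeta$, where
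$$\zeta=w\w\partial_{u'}\eta+w'\w\partial_u\eta.$$
So it suffices to prove that $\varphi(\zeta)=0$ for each $\varphi$ vanishing on $I_V$. Put $\mu=\lambda(w)u'^\flat+\lambda(w')u^\flat$. By \eqref{eq.lam},
$$\varphi(\zeta)=(u'^\flat\w i_w\varphi+u^\flat\w i_{w'}\varphi)(\eta)=(\mu\w a^\flat\w b^\flat)(\eta)=\pm\mu(\partial_a\partial_b\eta).$$
Polarizing the second equation of \eqref{eq.lam} at $w,w'$ gives $2\mu\w a^\flat\w b^\flat=0$. Since $\mu$ involves only the $e_i^\flat$ with $i\ge3$, we get $2\mu=0$. The first equation gives
$$0=i_{u'}i_w\varphi+i_ui_{w'}\varphi=-\psi(u')w^\flat-\psi(u)w'^\flat-\mu(a)b^\flat+\mu(b)a^\flat,$$
so $\mu(a)=\mu(b)=0$. The claim now follows from \eqref{eq.z}.

Let $\chi:I_V/2I_V\to\Z/2$ be linear. By the claim, there is a linear functional $\ell$ on $V/2V$ which agrees with $\chi\Phi$ on $a+b+N_2$. Let $\gamma$ be the functional which is $1$ on $a$ and $b$ and vanishes on $N_2$. Then $\chi\Phi(v)=\ell(v)(\ell(v)+\gamma(v))$ for all $v\in P$, and this is a linear function of $v^2$. If the element $f$ in \eqref{eq.sum} lies in $\Tg$, then $\sum v_i^2\equiv0$ mod $2(V\otimes V)$, because the form on $V$ is even. Hence $\sum\chi\Phi(v_i)=0$ for every $\chi$. So $2J(f)=\kappa(f)\in2I_V$.\qed

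\begin{remark}\label{rem.sharp}
Let $g\ge3$, $m\ge2$ and $V=\langle x_1,x_2,mx_3\rangle$. Then $V$ is isotropic and $G$ is generated by $2g-2$ elements. The $\Q/\Z$-valued form $\varphi=m^{-2}x_3^*\w y_1^*\w y_2^*$ satisfies \eqref{eq.inv}, but takes the value $1/m$ on $mx_3\w y_1\w y_2\in\ker\rho$. By Theorem~\ref{th.all}(a), $\ker\JJ\ne\LV$.
\end{remark}

\subsection{The example in Theorem~\ref{th.set}}

Put $w=2x_5$. Let $S_1$ be the set $\{a,b,a+b,a+w,b+w,a+b+w\}$ with $(a,b)=(x_1,x_2)$, let $S_2$ be the same set with $(a,b)=(x_3,x_4)$, and let $S=S_1\cup S_2$. Let $T$ be the twist on a curve of class $x_5$ in the fifth handle. By \eqref{eq.lan} there is a product $f_1$ of twists with classes in $S_1$, supported in handles $1,2,5$, which acts on $H$ as $t_w=T_*^4$. Choose $f_2$ in the same way for $S_2$ and handles $3,4,5$. Then $f_1f_2^{-1}\in\mathcal L^S\cap\Tg$.

The form $\varphi=x_5^*\w(x_1^*\w y_1^*+x_2^*\w y_2^*)$, taken mod $2$, is invariant under $t_v$ for all $v\in S$. So it vanishes on $I_S$. It also vanishes on $J(f_2T^{-4})$, which involves only handles $3,4,5$. On $J(f_1T^{-4})$ it agrees with $x_5^*C$.

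To evaluate this, let $V$ be the kernel of $x_5^*$ mod $2$, so that $\Omega(G)\cong\Z/4$. We have $T^2\in\LLV$ and $T_*^2\notin U$. By Lemma~\ref{lem.link}, $\JJ(T^2)$ is a generator, so $\JJ(T^4)\ne0$. Since $\JJ(f_1)=0$, we get $\rho J(f_1T^{-4})\ne0$, which means that $x_5^*CJ(f_1T^{-4})$ is odd. Thus $\varphi J(f_1f_2^{-1})\ne0$, and $J(f_1f_2^{-1})\notin I_S$.\qed

\section{Proof of Theorem~\ref{th.st}}

We use the following property of bordism. If two closed $\spc$ manifolds over $BG$ have the form $M'\cup M_1$ and $M'\cup M_2$, with the same structure on $M'$, then their difference is represented by $M_1\cup-M_2$.

Suppose that $f$ is a product of twists of the stated kind on a larger surface. The extension of $\phi$ extends, by folding, to the double of this surface. By Section~\ref{sec.J}, the mapping torus of $f$ on the double is null-bordant. It differs from $Y_f$ by the product of a closed surface and a circle, with all structure pulled back from the surface. Such a product bounds, so $\JJ(f)=0$.

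For the converse, consider an open book with page $F$ and monodromy $h$ on a closed connected $3$-manifold $M$ with a map to $BG$. It determines a contact structure, and hence a $\spc$ structure $\mathfrak s$. Call it \emph{soluble} if $h$ becomes a product of twists on curves trivial in $G$ after attaching $1$-handles to $F$ and extending the map. Solubility is unchanged by the following moves and their inverses.
\begin{enumerate}
\item[(i)] Attach a $1$-handle to $F$, with any extension of the map.
\item[(ii)] Multiply $h$ by $T_c^{\pm1}$, where $c$ is trivial in $G$.
\end{enumerate}
Plumbing a Hopf band is a move (i) followed by a move (ii), because the core of the band is unknotted in $M$. Giroux and Goodman \cite{GG} proved that two open books on $M$ with the same $\spc$ structure become isotopic after plumbing Hopf bands of both signs. So solubility is a property of $(M,\mathfrak s)$ and the map to $BG$.

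We show that it is a bordism invariant. A connected bordism can be built from handles of index $1$, $2$ and $3$, with all levels connected. A $1$-handle replaces $M$ by $M\#S^1\times S^2$, with the standard structure on the new summand, and is realized by move (i). A $3$-handle is the reverse of this.

For a $2$-handle we follow Etnyre and Fuller \cite{EF}; see \cite{E} for the facts from contact topology. Represent $\mathfrak s$ by an overtwisted contact structure, and make the attaching knot $K$ Legendrian and disjoint from an overtwisted disk. By stabilization, and by connected sum with boundaries of overtwisted disks, we can change its contact framing and rotation number by $(\pm1,\pm1)$, with any signs. We can therefore arrange that the handle has framing one less than the contact framing. Keeping this framing, we can change the rotation number by any even integer. The resulting Weinstein handles realize all extensions of $\mathfrak s$ over the handle, so we may assume that ours is one of them. Now put $K$ on a page of a supporting open book, with page framing equal to the contact framing. The surgered contact structure is supported by the open book with monodromy $hT_K$. Since the map to $BG$ extends over the handle, $K$ is trivial in $G$, and this is a move (ii).

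Finally, the open book with page $\Sg$ and monodromy $f$ differs from $Y_f$ by $S^1\times D^2\cup D^2\times S^1=S^3$, so it represents $\JJ(f)$. If $\JJ(f)=0$, it is bordant to $S^3$, whose open book with disk pages is soluble. Hence it is soluble too.\qed

\end{document}
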